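\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Poincar\'e series of $p$-adic logarithmic differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{kor}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}
\newcommand{\id}{{\rm id}}

\begin{document}
\maketitle

\begin{abstract}
Let $X_\Gamma$ be the quotient of Drinfel'd's symmetric space of dimension $d$ over a local field $K$ by a torsionfree cocompact lattice $\Gamma\subset{\rm SL}_{d+1}(K)$. We write the class of the diagonal of $X_\Gamma$, with coefficients in a slowly growing $\Gamma$-module, as a Poincar\'e series of logarithmic differential forms. Together with Serre duality this gives a short proof of Grosse-Kl\"onne's theorem on the Hodge decomposition for the trivial representation, the standard representation and its dual.
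\end{abstract}

\begin{center}{\bf Introduction}\end{center}

Let $K$ be a non-Archimedean local field and $X$ Drinfel'd's symmetric space of dimension $d$ over $K$. Fix a discrete, cocompact and torsionfree subgroup $\Gamma$ of ${\rm SL}_{d+1}(K)$. A finite dimensional $K[\Gamma]$-module $M$ defines a local system ${\mathcal M}$ on the smooth projective variety $X_\Gamma=\Gamma\backslash X$. Its de Rham cohomology
$$H^n_{dR}(M)=H^n(X_\Gamma,{\mathcal M}\otimes\Omega^\bullet)$$
is the abutment of the Hodge spectral sequence
\begin{gather}E_1^{r,s}=H^s(X_\Gamma,{\mathcal M}\otimes\Omega^r)\Rightarrow H^{r+s}_{dR}(M)\label{hodge}\end{gather}
and of the covering spectral sequence, which starts from $H^s(\Gamma,M\otimes H^r_{dR}(X))$. Let $F_H^\bullet$ and $F_\Gamma^\bullet$ be the resulting filtrations. In characteristic zero Schneider \cite{schn} conjectured that they are opposite. For a rational representation $M$ of ${\rm GL}_{d+1}$ he also introduced a reduced Hodge filtration $F_{red}^\bullet$ and conjectured that it equals $F_H^\bullet$.

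Iovita and Spiess \cite{is} settled the case $M=K$ by means of logarithmic forms and duality; see \cite{ads}, \cite{gkfrob} for other proofs. Grosse-Kl\"onne \cite{gk} added the standard representation and its dual, and showed that in all three cases (\ref{hodge}) degenerates in any characteristic. His proof, the only one we know of, constructs sheaves of lattices on the semistable model of $X$ and computes their reductions. It then uses a vanishing theorem on the components of the special fibre \cite{gkint}, de Shalit's acyclicity theorem \cite{ds}, and Schneider's computation of $\dim F_\Gamma^i$. Kohlhaase and Schraen \cite{ks} later proved $F_{red}^\bullet=F_H^\bullet$ in general.

The proof given here uses none of these results. It needs no formal model and no knowledge of $H^*_{dR}(X)$. We write down a $d$-cocycle $\kappa$ of logarithmic $d$-forms on $X\times X$, modelled on the formula $\sum x^ry^{d-r}$ for the diagonal of projective space. Up to the coboundary of a cochain which decays away from the diagonal, $\kappa$ represents the diagonal class with compact support modulo $\Gamma$. At the translate by $(1,\gamma)$ the decay is $(\|\gamma\|\,\|\gamma^{-1}\|)^{-1}$, whereas the standard representation grows only like $\|\gamma\|$. Hence the sum of the translates of $\id_M\otimes\kappa$ converges and represents the diagonal of $X_\Gamma$. By Serre duality the K\"unneth factors of this class span the $E_1$-terms of (\ref{hodge}). So every class in $E_1$ is given by a group cocycle of global logarithmic forms, and the rest is linear algebra.

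Some of the ingredients are classical. For $d=1$ and $M=K$ the series amounts to the logarithmic derivatives of the theta functions of Manin and Drinfel'd \cite{md}. Reading off generators of cohomology from a formula for the diagonal is a method of Ellingsrud--Str\o mme \cite{es} and Beauville \cite{bea}. In section \ref{seccoc} we use the ruled join of intersection theory, and we localize a power of a Chern class by adapting local trivializations to a section, in the spirit of Bott's residue formula.

Let $L^r$ be the closed subspace of the Fr\'echet space $\Omega^r(X)$ generated by the logarithmic forms $\dlog(v_1/w_1)\wedge\ldots\wedge\dlog(v_r/w_r)$, where the $v_i,w_i$ are non-zero $K$-rational linear forms; thus $L^0=K$. The elements of $L^r$ are closed forms, so we may put
$$H^{r,s}(M)=\im[H^s(\Gamma,M\otimes L^r)\longrightarrow H^{r+s}_{dR}(M)].$$

{\bf Theorem:} (see Theorem \ref{main} and Proposition \ref{red}) {\it Let $M$ be one of the representations $K$, $K^{d+1}$, $(K^{d+1})^*$ of ${\rm SL}_{d+1}(K)$.\\
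(a) In any characteristic (\ref{hodge}) degenerates in $E_1$, and the spaces $H^{r,s}(M)$ are a canonical splitting of $F_H^\bullet$.\\
(b) They also split $F_\Gamma^\bullet$. In particular $H^{r,s}(M)=F_H^r\cap F_\Gamma^s$ and
$$H^d_{dR}(M)=F_H^{i+1}\oplus F_\Gamma^{d-i}\qquad(0\le i\le d-1).$$
If ${\rm char}(K)=0$ then $F_H^\bullet=F_{red}^\bullet$.}\\

This splitting agrees with the one in \cite{gk}; see the remarks in section \ref{sechodge}.\\

{\it Notations:} Let $V=K^{d+1}$, with basis $e_0,\ldots,e_d$ and the maximum norm. Then $X$ is the space of lines in $V^*$ on which no $0\ne v\in V$ vanishes. We use the same letter $z$ for a point of $X$ and for a vector spanning it, and put $\|z\|=\max_i|e_i(z)|$. Analytic spaces are taken in the sense of Berkovich \cite{ber}; coherent cohomology is the same as in rigid geometry, and GAGA holds. The space $X$ is Stein, exhausted by the affinoids
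$$X(c)=\{z\ |\ |v(z)|\ge c\,\|v\|\,\|z\|\mbox{ for all }v\in V\}\qquad(c\in|K^\times|,\ c<1),$$
see \cite{ss} section 1. The map $X\to X_\Gamma$ is a topological covering of a smooth projective variety \cite{mus}. Since $\Gamma$ acts freely on the Bruhat-Tits building, its cohomological dimension is at most $d$.

For $\gamma\in\Gamma$ let $\|\gamma\|$ be the operator norm on $V$, let $\|\gamma\|_M$ be the operator norm on $M$ for some norm on $M$, and put
$$N(\gamma)=\|\gamma\|\,\|\gamma^{-1}\|.$$
We call $M$ {\it slowly growing} if $\|\gamma\|_M/N(\gamma)\to0$ as $\gamma$ leaves the finite subsets of $\Gamma$. Then $M^*$ is slowly growing too. As $\Gamma$ is discrete in ${\rm SL}_{d+1}(K)$, both $\|\gamma\|$ and $\|\gamma^{-1}\|$ tend to infinity. Therefore $K$, $V$ and $V^*$ are slowly growing.

\section{Fundamental classes and \v Cech cochains}
\label{secfund}

We recall three general facts on fundamental classes; for the algebraic theory see \cite{gro} and \cite{har} chapter III. Here $Y$ is a smooth analytic space and $Z\subset Y$ a smooth closed subspace of codimension $m$. The signs $\pm$ depend only on dimensions and degrees.\\

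(F1) For a vector bundle ${\mathcal F}$ the local cohomology sheaves ${\mathcal H}^i_Z({\mathcal F})$ vanish for $i<m$. (Locally $Y$ is the product of $Z$ with a polydisc \cite{kie}, and one expands in Laurent series.) Hence classes in $H^m_Z(Y,{\mathcal F})$ can be defined and compared locally. If $f_1,\ldots,f_m$ are local equations of $Z$, the fundamental class $[Z]\in H^m_Z(Y,\Omega^m)$ is locally the boundary of the \v Cech $(m-1)$-cocycle
$$\dlog f_1\wedge\ldots\wedge\dlog f_m$$
for the covering of $Y-Z$ by the sets $\{f_i\ne0\}$. It is killed by the ideal of $Z$. Thus a section $\mu$ of ${\mathcal F}|_Z$ gives a class $\mu[Z]\in H^m_Z(Y,{\mathcal F}\otimes\Omega^m)$.

(F2) Let $p:Y\times{\mathbb P}^1\to Y$ be the projection and $t$ the coordinate on ${\mathbb P}^1$. For an $(m+1)$-form on a relative annulus around $t=0$ put
$$\res\Big(\dlog t\wedge\sum_nt^n\omega_n+\sum_nt^n\omega'_n\Big)=\omega_0,$$
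where $\omega_n,\omega'_n$ are forms on $Y$. This is unchanged if $t$ is multiplied by a unit on $Y$, and it kills the forms which extend over the inner or the outer disc. It induces the trace map $R^1p_*\Omega^{m+1}\to\Omega^m$, and hence maps $p_*$ on cohomology, with or without supports. We have $p_*[Z\times\{1\}]=\pm[Z]$, because $[Z\times\{1\}]$ is the exterior product of $[Z]$ and the class of a point of ${\mathbb P}^1$.

(F3) Let $Y$ be projective of dimension $d$, with diagonal $\Delta_Y$, and let ${\mathcal E}$ be a vector bundle on $Y$. The class $\id_{\mathcal E}[\Delta_Y]\in H^d(Y\times Y,({\mathcal E}\boxtimes{\mathcal E}^*)\otimes\Omega^d)$ is Serre dual to integration over $\Delta_Y$. In other words, its K\"unneth component in
$$H^s(Y,{\mathcal E}\otimes\Omega^r)\otimes H^{d-s}(Y,{\mathcal E}^*\otimes\Omega^{d-r})$$
is $\pm\sum_ix_i\otimes x_i^*$, where $(x_i)$ and $(x_i^*)$ are dual bases for Serre duality.\\

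By a covering of $Y$ we mean a family of analytic domains whose interiors cover $Y$. \v Cech cochains are indexed by all ordered tuples, and $\delta$ is the coboundary. We multiply cochains of forms by the rule $(\omega\omega')_{i_0\ldots i_{m+n}}=\omega_{i_0\ldots i_m}\wedge\omega'_{i_m\ldots i_{m+n}}$, so that $\delta(\omega\omega')=(\delta\omega)\omega'+(-1)^m\omega\,\delta\omega'$.

Suppose that a group acts freely and properly discontinuously on $Y$ and permutes the members of a covering. Then an invariant cocycle defines a cohomology class on the quotient. If the cocycle vanishes on all tuples taken from an invariant subfamily, it defines a class with support in the complement of the interiors of that subfamily. These classes are compatible with refinement.

Let $U=X(c)$ be so large that $(gU)_{g\in\Gamma}$ is a covering of $X$. This covering is locally finite. For a $\Gamma$-equivariant vector bundle ${\mathcal F}$, its \v Cech complex is a resolution of ${\mathcal F}(X)$ by coinduced $\Gamma$-modules, since $X$ is Stein. Thus
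$$H^*(X_\Gamma,{\mathcal F})=H^*(\Gamma,{\mathcal F}(X))$$
is computed both by invariant \v Cech cochains and by homogeneous group cochains. One passes from the latter to the former by restricting the entry at $(g_0,\ldots,g_q)$ to $\bigcap_i g_iU$. The same holds for $\Gamma^2$ acting on $X\times X$, with the covering
$$U_\alpha=gU\times hU\qquad(\alpha=(g,h)\in\Gamma^2).$$

\section{A logarithmic cocycle on $X\times X$}
\label{seccoc}

In this section $\Gamma$ acts diagonally on $X\times X$ and on the index set $\Gamma^2$. We write $(z,\zeta)$ for the points of $X\times X$ and $\Delta$ for the diagonal. For $\alpha=(g,h)$ put $N(\alpha)=N(g^{-1}h)$. Choose $v_\alpha$ and $w_\alpha$ in $V-\{0\}$ at which the function
\begin{gather}v\longmapsto\|h^{-1}v\|/\|g^{-1}v\|\label{ratio}\end{gather}
attains its minimum and its maximum, respectively. Since $\Gamma$ acts freely on $\Gamma^2$ we can do this equivariantly. Define $1$-cocycles $x$, $y$ and a $d$-cocycle $\kappa$ by
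\begin{gather}x_{\alpha\alpha'}=\dlog\frac{v_{\alpha'}(z)}{v_\alpha(z)},\qquad y_{\alpha\alpha'}=\dlog\frac{w_{\alpha'}(\zeta)}{w_\alpha(\zeta)},\qquad\kappa=\sum_{r=0}^dx^ry^{d-r}.\label{kappa}\end{gather}
They are $\Gamma$-invariant. Their entries are defined for all tuples of indices, on all of $X\times X$, and do not depend on $U$.

To compare $\kappa$ with $[\Delta]$ we use the ruled join
$$p:J={\mathbb P}({\mathcal O}(-1,0)\oplus{\mathcal O}(0,-1))\longrightarrow X\times X.$$
A point $[z:\zeta]$ of a fibre is a pair of vectors in the two given lines, not both zero, up to a common scalar. For $v\in V$ both $v(z)$ and $v(\zeta)$ are sections of ${\mathcal O}_J(1)$. The coordinate $t=e_0(\zeta)/e_0(z)$ identifies $J$ with $X\times X\times{\mathbb P}^1$. The common zero locus of the sections
$$\ell_v=v(z)-v(\zeta)\qquad(v\in V)$$
is the $\Gamma$-stable subspace $\widetilde\Delta=\Delta\times\{1\}$, of codimension $d+1$. The functions
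$$a=\min_{v\ne0}\Big|\frac{v(\zeta)}{v(z)}\Big|,\qquad b=\min_{w\ne0}\Big|\frac{w(z)}{w(\zeta)}\Big|$$
on $J$, with values in $[0,\infty]$, are $\Gamma$-invariant. As the unit sphere of $V$ is compact, $a/|t|$ and $b|t|$ are positive continuous functions on $X\times X$. So is their product $\rho=ab$. The open sets
$$J^+=\{a<2b\},\qquad J^-=\{b<2a\}$$
cover $J$. They meet each fibre in a disc around $t=0$ and a disc around $t=\infty$, respectively.

\begin{lem}\label{est} Put $C=c^{-2}$, where $U=X(c)$. On $p^{-1}(U_\alpha)$ the functions $\epsilon_\alpha^+=v_\alpha(\zeta)/v_\alpha(z)$ and $\epsilon_\alpha^-=w_\alpha(z)/w_\alpha(\zeta)$ satisfy
$$|\epsilon_\alpha^+|\le Ca,\qquad|\epsilon_\alpha^-|\le Cb,\qquad\mbox{and}\qquad\rho\le C/N(\alpha).$$
\end{lem}

{\sc Proof:} For $z\in gU$ the number $|v(z)|=|(g^{-1}v)(g^{-1}z)|$ equals $\|g^{-1}v\|\,\|g^{-1}z\|$ up to a factor in $[c,1]$, and likewise for $\zeta\in hU$. Hence, up to a factor in $[c,c^{-1}]$, the number $|v(\zeta)/v(z)|$ is the value of (\ref{ratio}) times a quantity independent of $v$. The minimum of (\ref{ratio}) is $\|g^{-1}h\|^{-1}$ and its maximum is $\|h^{-1}g\|$. The three inequalities follow.\hfill$\Box$\\

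Let $R$ be the subring of $\Omega^\bullet(X\times X)$ generated over ${\mathbb Z}$ by all forms $\dlog(v(z)/w(z))$ and $\dlog(v(\zeta)/w(\zeta))$. It is stable under $\Gamma^2$, and it is bounded on every affinoid. Indeed, if $\|v\|=1$ then $|e_0/v|\le c'^{-1}$ on $X(c')$, and $d(v/e_0)$ is an ${\mathcal O}_K$-linear combination of the $d(e_i/e_0)$. So the generators are uniformly bounded, and the ultrametric inequality applies.

We say that a form on an affinoid $W\subset X\times X$ has {\it size at most} $\theta$ if it is a sum $\sum_if_i\lambda_i$ with $\lambda_i\in R$, $f_i\in{\mathcal O}(W)$, $|f_i|\le\theta$ and $f_i\to0$. This notion is preserved by $\Gamma^2$. On a fixed $W$, such a form has Banach norm $O(\theta)$.

\begin{pro}\label{key} On the covering $(U_\alpha)$ we have $\kappa=\kappa'+\delta\beta$ for $\Gamma$-invariant cochains $\kappa'$, $\beta$ of $d$-forms with the following properties.\\
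(a) Modulo $\Gamma$ the cocycle $\kappa'$ has only finitely many non-zero entries. Its class in $H^d_c(\Gamma\backslash(X\times X),\Omega^d)$ is the image of $\pm[\Gamma\backslash\Delta]$.\\
(b) The entry $\beta_{\alpha_0\ldots\alpha_{d-1}}$ has size at most $C^3/N(\alpha_0)$.
\end{pro}

{\sc Proof:} (i) {\it Two cocycles for the Chern class of ${\mathcal O}_J(1)$.} Cover $J$ by the sets $U_\alpha^\pm=p^{-1}(U_\alpha)\cap J^\pm$, with indices $\alpha^\pm$. On these sets ${\mathcal O}_J(1)$ has the generators
$$\sigma_\alpha^+=v_\alpha(z),\qquad\sigma_\alpha^-=w_\alpha(\zeta).$$
Call $\alpha$ {\it far} if $N(\alpha)>2C^3$. Modulo $\Gamma$ all but finitely many indices are far. If $\alpha$ is far, Lemma \ref{est} gives
\begin{gather}|\epsilon_\alpha^\pm|^2\le2C^2\rho<1\qquad\mbox{on }U_\alpha^\pm.\label{small}\end{gather}
We therefore get a second system of generators if, for the far indices only, we replace $\sigma_\alpha^\pm$ by
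$$\sigma_\alpha^+(1-\epsilon_\alpha^+)=\ell_{v_\alpha},\qquad\sigma_\alpha^-(1-\epsilon_\alpha^-)=\ell_{-w_\alpha}.$$
A system of generators $(\sigma_i)$ defines the $1$-cocycle $\dlog(\sigma_j/\sigma_i)$. Let $\xi$ and $\xi'$ be the cocycles of our first and second system. Then $\xi'=\xi+\delta\eta$, where $\eta_{\alpha^\pm}=\dlog(1-\epsilon_\alpha^\pm)$ for far $\alpha$ and $\eta_{\alpha^\pm}=0$ otherwise. Telescoping gives
\begin{gather}\xi'^{\,d+1}-\xi^{d+1}=\delta\tau,\qquad\tau=\sum_{j=0}^d(-1)^j\xi^j\,\eta\,\xi'^{\,d-j}.\label{tele}\end{gather}

(ii) {\it Integration along the fibres.} For a $(q+1)$-cochain $\omega$ of $(d+1)$-forms on $J$ put
$$(\Res\omega)_{\alpha_0\ldots\alpha_q}=\sum_{j=0}^q(-1)^j\res\big(\omega_{\alpha_0^+\ldots\alpha_j^+\alpha_j^-\ldots\alpha_q^-}\big).$$
This is the Eilenberg-Zilber shuffle map into the double complex of the coverings $(p^{-1}U_\alpha)$ and $(J^+,J^-)$, followed by the residue on $J^+\cap J^-$. So $\Res$ is $\Gamma$-equivariant, satisfies $\Res\delta=-\delta\Res$, and computes the map $p_*$ of (F2) up to sign.

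The entry of $\xi^{d+1}$ at $(\alpha_0^+,\ldots,\alpha_j^+,\alpha_j^-,\ldots,\alpha_d^-)$ is
$$(x^j)_{\alpha_0\ldots\alpha_j}\wedge\dlog\frac{w_{\alpha_j}(\zeta)}{v_{\alpha_j}(z)}\wedge(y^{d-j})_{\alpha_j\ldots\alpha_d},$$
and the middle factor lies in $\dlog t+R$. Hence $\Res\xi^{d+1}=\kappa$. We set
$$\kappa'=\Res\xi'^{\,d+1},\qquad\beta=\Res\tau.$$
Then (\ref{tele}) gives $\kappa=\kappa'+\delta\beta$.

(iii) {\it Proof of (a).} Add to the covering of $J$ all the sets $D_v=\{\ell_v\ne0\}$ for $0\ne v\in V$, with generators $\ell_v$, and extend $\xi'$ accordingly. The $D_v$ and the $U_\alpha^\pm$ with $\alpha$ far form a $\Gamma$-stable subfamily whose union is $J-\widetilde\Delta$. On this subfamily every generator is of the form $\ell_v$. So on a tuple from it the entry of $\xi'^{\,d+1}$ is the pull back of a rational $(d+1)$-form under
$$J-\widetilde\Delta\longrightarrow{\mathbb P}(V^*),\qquad[z:\zeta]\mapsto[z-\zeta].$$
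It vanishes because $\dim{\mathbb P}(V^*)=d$. Thus $\xi'^{\,d+1}$ defines a class on $\Gamma\backslash J$ with support in $\Gamma\backslash\widetilde\Delta$.

By (F1) we may identify this class locally. Near a point of $\widetilde\Delta$, keep only $D_{e_0},\ldots,D_{e_d}$ and one member of the covering containing the point in its interior, with generator $\sigma$. The functions $f_i=\ell_{e_i}/\sigma$ are equations of $\widetilde\Delta$, and the entry of $\xi'^{\,d+1}$ on these $d+2$ sets is
$$\dlog f_0\wedge\dlog\frac{f_1}{f_0}\wedge\ldots\wedge\dlog\frac{f_d}{f_{d-1}}=\dlog f_0\wedge\ldots\wedge\dlog f_d.$$
So the class is $\pm[\Gamma\backslash\widetilde\Delta]$.

Now forget the $D_v$ and apply $\Res$. The cocycle $\kappa'$ vanishes on tuples of far indices. By local finiteness it has only finitely many non-zero entries modulo $\Gamma$. Let $Z\supset\Delta$ be the complement of the interiors of the far $U_\alpha$. By (F1) and (F2), the class of $\kappa'$ with support in $\Gamma\backslash Z$ is the image of $\pm p_*[\Gamma\backslash\widetilde\Delta]=\pm[\Gamma\backslash\Delta]$. Since $\Gamma\backslash Z$ is compact, (a) follows.

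(iv) {\it Proof of (b).} The entries of $\xi$ and the forms $\dlog\epsilon_\alpha^\pm$ lie in $R+{\mathbb Z}\dlog t$. By (\ref{small}) we may expand $\dlog(1-\epsilon)=-\sum_{n\ge1}\epsilon^n\dlog\epsilon$ in the entries of $\eta$ and $\xi'$. Every term of $\tau$ has a factor $\eta$. Hence each entry of $\tau$ which contributes to $\beta_{\alpha_0\ldots\alpha_{d-1}}$ is a locally uniformly convergent series
$$\sum_\mu\mu\cdot(\dlog t\wedge\lambda_\mu+\lambda'_\mu),\qquad\lambda_\mu,\lambda'_\mu\in R,$$
where $\mu$ runs through the monomials of {\it positive} degree in the $\epsilon_{\alpha_i}^\pm$ with $\alpha_i$ far.

Each $\epsilon_\alpha^\pm$ is $t^{\pm1}$ times a function on $X\times X$. So the residue of the series is $\sum\mu\lambda_\mu$, summed over the $\mu$ with equally many factors of either sign. Such a $\mu$ is a non-empty product of functions $\epsilon_{\alpha_i}^+\epsilon_{\alpha_j}^-$. By Lemma \ref{est} and (\ref{small}), on $U_{\alpha_0}\cap\ldots\cap U_{\alpha_{d-1}}$ these satisfy
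$$|\epsilon_{\alpha_i}^+\epsilon_{\alpha_j}^-|\le C^2\rho\le\min\{1/2,\ C^3/N(\alpha_0)\}.$$
This proves (b).\hfill$\Box$

\section{Coherent cohomology via Poincar\'e series}
\label{secpoin}

Let $M$ be slowly growing. The group $\Gamma^2$ acts on $M\otimes M^*$, and the diagonal subgroup fixes $\id_M$. For a cochain $\omega$ of forms on $X\times X$ which is invariant under the diagonal subgroup, consider the Poincar\'e series
$$P(\omega)=\sum_{\gamma\in\Gamma}(1,\gamma)\cdot(\id_M\otimes\omega).$$
If it converges, its sum is $\Gamma^2$-invariant.

\begin{satz}\label{diag} Each entry of $P(\kappa)$ converges in $M\otimes M^*\otimes\Omega^d(X\times X)$. The sum is a homogeneous $d$-cocycle of $\Gamma^2$ whose class in $H^d(X_\Gamma\times X_\Gamma,({\mathcal M}\boxtimes{\mathcal M}^*)\otimes\Omega^d)$ is $\pm\id_{\mathcal M}[\Delta_{X_\Gamma}]$.
\end{satz}

{\sc Proof:} We first work on the covering $(U_\alpha)$. By Proposition \ref{key} (a) each entry of $P(\kappa')$ is a finite sum. Fix a tuple $(\alpha_0,\ldots,\alpha_{d-1})$, with $\alpha_0=(g,h)$. By Proposition \ref{key} (b) the entry of $(1,\gamma)\beta$ at this tuple has size at most
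$$C^3/N(g^{-1}\gamma^{-1}h)\le C^3N(g)N(h)/N(\gamma).$$
The norm of $(1,\gamma)\id_M$ is $O(\|\gamma^{-1}\|_M)=o(N(\gamma))$. So the terms of $P(\beta)$ tend to zero, and $P(\beta)$ converges. Therefore
\begin{gather}P(\kappa)=P(\kappa')+\delta P(\beta)\label{sum}\end{gather}
converges as a \v Cech cochain. But $\kappa$ does not depend on $U$, and for a given tuple $(\alpha_0,\ldots,\alpha_d)$ the sets $\bigcap_iU_{\alpha_i}$ exhaust $X\times X$ as $U$ grows. Hence $P(\kappa)$ converges as a group cochain. It is a cocycle because $\kappa$ is.

By (\ref{sum}) it remains to find the class of $P(\kappa')$. Consider the covering map $f:\Gamma\backslash(X\times X)\to X_\Gamma\times X_\Gamma$. For a sheaf ${\mathcal G}$ on its target, summation over the fibres is a natural map $f_!f^*{\mathcal G}\to{\mathcal G}$, and it induces $H^d_c(f^*{\mathcal G})\to H^d({\mathcal G})$. Applying this to the \v Cech resolution of ${\mathcal G}=({\mathcal M}\boxtimes{\mathcal M}^*)\otimes\Omega^d$, we see that the class of $\id_M\otimes\kappa'$ goes to that of $P(\kappa')$. On the other hand, $f$ is a local isomorphism which maps $\Gamma\backslash\Delta$ isomorphically onto $\Delta_{X_\Gamma}$. So by (F1) the class $\id_M[\Gamma\backslash\Delta]$ goes to $\id_{\mathcal M}[\Delta_{X_\Gamma}]$. Now use Proposition \ref{key} (a).\hfill$\Box$

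\begin{kor}\label{surj} For all $r,s$ the map $H^s(\Gamma,M\otimes L^r)\to H^s(X_\Gamma,{\mathcal M}\otimes\Omega^r)$ is surjective.
\end{kor}

{\sc Proof:} Let $B^\bullet$ be the invariant \v Cech complex of $M^*\otimes\Omega^{d-r}$ for the covering $(hU)_{h\in\Gamma}$. Its terms are finite products of spaces of sections over affinoids, hence Banach spaces. Its cohomology is finite dimensional, so the coboundaries are closed by the open mapping theorem. By Hahn-Banach, any linear form on $H^{d-s}(B^\bullet)$ is induced by a continuous linear form $\varphi$ on $B^{d-s}$ which kills the coboundaries.

Let $\omega$ be a $\Gamma^2$-invariant cochain with values in $(M\otimes\Omega^r)\boxtimes(M^*\otimes\Omega^{d-r})$. The shuffle map turns it into a family of entries indexed by $(g_0,\ldots,g_q;h_0,\ldots,h_{d-s})$, each a finite signed sum of entries of $\omega$. Applying $\varphi$ in the second variable, we obtain the slant product $\omega/\varphi$, an invariant $q$-cochain with values in $M\otimes\Omega^r$. This operation is defined compatibly for group cochains and for \v Cech cochains, and it commutes with $\delta$. By the Eilenberg-Zilber theorem it acts as $1\otimes\varphi$ on the K\"unneth decomposition of cohomology.

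Take for $\omega$ the component $P(x^ry^{d-r})$ of $P(\kappa)$. Its entries are convergent sums of tensors whose first factors lie in $M\otimes L^r$. So $\omega/\varphi$ is a group $s$-cocycle with values in $M\otimes L^r$. By Theorem \ref{diag} and (F3) its class is $\pm\sum_i\varphi(x_i^*)x_i$, where $(x_i)$ is a basis of $H^s(X_\Gamma,{\mathcal M}\otimes\Omega^r)$. As $\varphi$ varies we obtain every class.\hfill$\Box$

\section{The Hodge filtration and the covering filtration}
\label{sechodge}

Since $X$ is Stein we have $H^n_{dR}(M)=H^n(\Gamma,M\otimes\Omega^\bullet(X))$. With $t_{\le m}$ denoting the canonical truncation, the two filtrations on this space are
\begin{align*}
F_H^r&=\im[H^n(\Gamma,M\otimes\Omega^{\ge r}(X))\longrightarrow H^n_{dR}(M)],\\
F_\Gamma^s&=\im[H^n(\Gamma,M\otimes t_{\le n-s}\Omega^\bullet(X))\longrightarrow H^n_{dR}(M)].
\end{align*}
In particular $H^{r,s}(M)\subset F_H^r\cap F_\Gamma^s$ for $r+s=n$.

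\begin{satz}\label{main} Let $M$ be slowly growing and let ${\rm char}(K)$ be arbitrary. Then (\ref{hodge}) degenerates in $E_1$, and for every $n$ we have
$$H^n_{dR}(M)=\bigoplus_{r+s=n}H^{r,s}(M),\qquad F_H^i=\bigoplus_{r\ge i}H^{r,n-r}(M),\qquad F_\Gamma^i=\bigoplus_{s\ge i}H^{n-s,s}(M).$$
\end{satz}

{\sc Proof:} By Corollary \ref{surj} every class in $E_1^{r,s}$ is represented by a group cocycle of closed $r$-forms, which is a cocycle of the total complex. Hence all differentials of (\ref{hodge}) vanish, and $H^{r,s}(M)$ maps onto $F_H^r/F_H^{r+1}$. It follows that
\begin{gather}F_H^i=\sum_{r\ge i}H^{r,n-r}(M).\label{span}\end{gather}
The same applies to $M^*$ and to $K$. In particular $H^{2d}_{dR}(K)=H^d(X_\Gamma,\Omega^d)$, so that cup product and trace define a pairing
$$H^n_{dR}(M)\times H^{2d-n}_{dR}(M^*)\longrightarrow K.$$
It is perfect, since on the graded pieces of the Hodge filtrations it is Serre duality.

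Let $r+s=n$. We claim that
\begin{gather}H^{d-r,d-s}(M^*)\mbox{ is orthogonal to }F_H^{r+1}+F_\Gamma^{s+1}.\label{orth}\end{gather}
For $F_H^{r+1}$ this holds because there are no forms of degree greater than $d$. For $F_\Gamma^{s+1}$, note that multiplication by a closed $(d-r)$-form maps $t_{\le r-1}\Omega^\bullet(X)$ to $t_{\le d-1}\Omega^\bullet(X)$. So the cup product comes from $H^{2d}(\Gamma,t_{\le d-1}\Omega^\bullet(X))$. This group is zero because $\Gamma$ has cohomological dimension at most $d$.

By (\ref{orth}), $H^{d-r,d-s}(M^*)$ is orthogonal to $H^{r',n-r'}(M)$ whenever $r'\ne r$. Write $u\in H^n_{dR}(M)$ as $\sum u^{r,s}$ with $u^{r,s}\in H^{r,s}(M)$. If $u$ is orthogonal to $H^{d-r,d-s}(M^*)$, then $u^{r,s}$ is orthogonal to all the spaces $H^{r',s'}(M^*)$ with $r'+s'=2d-n$. These span $H^{2d-n}_{dR}(M^*)$, so $u^{r,s}=0$. Taking $u=0$ shows that the sums (\ref{span}) are direct. Taking $u\in F_\Gamma^i$ and using (\ref{orth}) shows that $u^{r,s}=0$ for $s<i$, which gives the formula for $F_\Gamma^i$.\hfill$\Box$\\

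{\it Remarks:} (1) Let us compare with the splitting of \cite{gk}. Let ${\mathfrak X}_\Gamma$ be the formal model used there, and let ${\mathcal Z}^r$ be the direct image on ${\mathfrak X}_\Gamma$ of the sheaf of closed sections of ${\mathcal M}\otimes\Omega^r$. The image $\widetilde H^{r,s}(M)$ of $H^s({\mathfrak X}_\Gamma,{\mathcal Z}^r)$ in $H_{dR}^{r+s}(M)$ contains $H^{r,s}(M)$. As ${\mathfrak X}_\Gamma$ is a noetherian space of dimension $d$, the product of $\widetilde H^{r,s}(M)$ and $\widetilde H^{r',s'}(M^*)$ vanishes if $s+s'>d$ or $r+r'>d$. By the argument above the sum of the $\widetilde H^{r,s}(M)$ is direct, so $\widetilde H^{r,s}(M)=H^{r,s}(M)$. The summands in \cite{gk} are defined, over a finite extension of $K$, by the cohomology of subsheaves of the ${\mathcal Z}^r$. They are therefore contained in the scalar extensions of ours, and hence equal to them.

(2) The growth condition cannot be relaxed to $\|\gamma\|_M=O(N(\gamma))$. This bound holds for $d=1$, ${\rm char}(K)=0$ and $M={\rm Sym}^2V$. In that case $\Omega^1\cong{\mathcal O}(-2)$ is a subbundle of $M\otimes{\mathcal O}$, so $E_1^{0,0}\ne0$, whereas $H^0_{dR}(M)=M^\Gamma=0$.

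\section{The reduced Hodge filtration}
\label{secred}

Assume ${\rm char}(K)=0$. The remaining assertion is a special case of \cite{ks}, but for our three representations it can be checked directly. We recall the description of $F_{red}^\bullet$ from \cite{schn} section 3, numbered as in \cite{gk} section 6. If $M$ has highest weight $(\lambda_0\ge\ldots\ge\lambda_d=0)$, the bundle $M\otimes{\mathcal O}_X$ has a natural equivariant filtration $f^0\supset f^1\supset\ldots\supset f^{\lambda_0+1}=0$, with $f^i=M\otimes{\mathcal O}_X$ for $i\le0$. It defines subcomplexes
$${\mathcal F}^j=[f^j\longrightarrow f^{j-1}\otimes\Omega^1\longrightarrow f^{j-2}\otimes\Omega^2\longrightarrow\ldots]$$
of $M\otimes\Omega^\bullet$, which descend to $X_\Gamma$. Let $F_I^j$ be the image of $H^n(X_\Gamma,{\mathcal F}^j)$ in $H^n_{dR}(M)$. Then $F_{red}^{d+1}=0$ and
$$F_{red}^j=F_I^{\lambda_0-\lambda_j+j}\qquad(0\le j\le d).$$
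For $V$ the weight is $(1,0,\ldots,0)$ and $f^1$ is the kernel of $V\otimes{\mathcal O}\to{\mathcal O}(1)$. For $V^*$, twisted by the determinant, the weight is $(1,\ldots,1,0)$ and $f^1$ is the tautological line bundle.

\begin{pro}\label{red} For $M=K$, $V$ or $V^*$ we have $F_H^\bullet=F_{red}^\bullet$.
\end{pro}

{\sc Proof:} For $M=K$ the definitions coincide. In the other two cases let $1\le j\le d$ and $Q=f^0/f^1$. We have ${\mathcal F}^{j+1}\subset M\otimes\Omega^{\ge j}\subset{\mathcal F}^j$, and
$${\mathcal F}^j/{\mathcal F}^{j+1}=[f^1\otimes\Omega^{j-1}\stackrel{\theta_j}{\longrightarrow}Q\otimes\Omega^j]$$
in degrees $j-1$ and $j$, with $\theta_j$ linear over ${\mathcal O}_X$. An equivariant right inverse of $\theta_j$ gives a null homotopy of $M\otimes\Omega^{\ge j}\to{\mathcal F}^j/{\mathcal F}^{j+1}$, and the long exact sequence then shows $F_H^j=F_I^{j+1}$. Similarly, an equivariant left inverse gives a null homotopy of ${\mathcal F}^j\to{\mathcal F}^j/(M\otimes\Omega^{\ge j})$, and then $F_H^j=F_I^j$.

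Put $z_i=e_i(z)/e_0(z)$ for $1\le i\le d$. For $M=V$ the bundle $f^1$ has the basis $e_i-z_ie_0$, with derivatives $-e_0\otimes dz_i$. So $\theta_1$ identifies $f^1$ with $Q\otimes\Omega^1$, and $\theta_j$ becomes the exterior product $Q\otimes\Omega^1\otimes\Omega^{j-1}\to Q\otimes\Omega^j$. Comultiplication divided by $j$ is a right inverse. Thus $F_H^j=F_I^{j+1}=F_{red}^j$.

For $M=V^*$ the bundle $f^1$ is generated by $e_0^*+\sum z_ie_i^*$, with derivative $\sum e_i^*\otimes dz_i$. So $\theta_1$ identifies $Q$ with $f^1\otimes(\Omega^1)^*$, and $\theta_j$ becomes the identity of $f^1$ tensored with $\omega\mapsto\sum_i\partial_{z_i}\otimes(dz_i\wedge\omega)$. Contraction divided by $d-j+1$ is a left inverse. Thus $F_H^j=F_I^j=F_{red}^j$ for $j<d$. For $j=d$ source and target both have rank $d$, so $\theta_d$ is bijective and $F_H^d=F_I^{d+1}=F_{red}^d$.\hfill$\Box$\\

Since $K$, $V$ and $V^*$ are slowly growing, Theorem \ref{main} and Proposition \ref{red} prove the theorem of the introduction.

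\end{document}
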